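\documentclass{article}
\usepackage{geometry,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tX}{\tilde X}
\newcommand{\sw}{\mathsf{s}}
\newcommand{\hel}{\mathsf{h}}
\newcommand{\Law}{\mathrm{Law}}
\numberwithin{equation}{section}
\title{Optimal sampling error of the Random Batch Method for interacting particle systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We determine the size of the bias in the invariant distribution of the Random Batch Method with $N$ particles, batch size $p$ and time step $\tau$. Jin, Li, Ye and Zhou bounded this bias by $C\sqrt{\tau/(p-1)+\tau^2}$ in the normalized Wasserstein distance. Under the same hypotheses we prove the bound $C\min\{\tau,1\}(\frac1{p-1}-\frac1{N-1})$, and we give one system which attains this order for all $N$, $p$ and $\tau$. For interactions of any strength, the corresponding estimate holds in relative Fisher information, and it passes to relative entropy and $\W_2$ under a logarithmic Sobolev inequality. Some stability hypothesis is necessary for the Wasserstein estimate: we construct a smooth gradient system whose bias does not tend to zero with $\tau$ uniformly in $N$.
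\end{abstract}

\section{Introduction}

Random subsampling is a standard way to make the simulation of a large system affordable. When the simulation is used for sampling, the price is a bias in the invariant distribution, and the step size and the batch size have to be chosen according to the size of that bias.

We study this question for the interacting particle system (IPS)
\begin{equation}\label{IPS}
\d X_t^i=b(X_t^i)\d t+\frac1{N-1}\sum_{j\ne i}K(X_t^i-X_t^j)\d t+\sigma\d W_t^i,\qquad i=1,\dots,N,
\end{equation}
where $X^i_t\in\R^d$, $\sigma>0$ and the $W^i$ are independent Wiener processes. One evaluation of all the forces costs $O(N^2)$. The Random Batch Method (RBM) of Jin, Li and Liu \cite{JLL} lowers this to $O(Np)$, where $p\ge2$ divides $N$. At each time $t_n=n\tau$ one draws a fresh uniform division $\D_n$ of $\{1,\dots,N\}$ into batches of size $p$, and on $[t_n,t_{n+1})$ one solves
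\begin{equation}\label{RB}
\d\tX_t^i=b(\tX_t^i)\d t+\frac1{p-1}\sum_{j\in\C,\,j\ne i}K(\tX_t^i-\tX_t^j)\d t+\sigma\d W_t^i,\qquad i\in\C\in\D_n.
\end{equation}
Following \cite{JLYZ}, we call \eqref{RB} the RB--IPS and assume that both equations are integrated exactly. Let $\mu$ and $\tilde\mu$ be the invariant distributions of $X_t$ and of the chain $\tX_{t_n}$. For $r\ge1$, let $\W_r$ be the $r$-Wasserstein distance for the normalized norm $|x|_r=(\frac1N\sum_i|x^i|^r)^{1/r}$.

For a dissipative drift and a weak interaction, Jin, Li, Ye and Zhou \cite[Theorem 3.3]{JLYZ} proved that
\begin{equation}\label{old}
\W_1(\mu,\tilde\mu)\le C\sqrt{\frac\tau{p-1}+\tau^2}
\end{equation}
uniformly in $N$. Ye and Zhou \cite{YZ} obtained the order $\sqrt\tau$ for the time-discrete method. The square root is inherited from the strong error. The finite-time weak error is $O(\tau)$ \cite{JLL2}, and \cite{JLYZ} asks whether weak error estimates can be used instead.

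First order in $\tau$ has been reached in comparisons with the mean-field limit. Jin and Li \cite{JL} obtained it after sending $N\to\infty$. Huang, Jin and Li \cite{HJL} bounded the entropy per particle of the Euler scheme, relative to the tensorized mean-field law, by $C(\tau^2+1/N)$. Their bound is uniform in time and assumes a logarithmic Sobolev inequality along the mean-field flow. Li, Wang and Jin \cite{LWJ} proved the finite-time bound $C(k\tau^2+k^2/N^2)$ for $k$-particle marginals, and they allow unbounded kernels. These two entropy bounds show no gain from a larger batch, and they contain a term which survives as $\tau\to0$. A quadratic gain in the batch size was found by Das, Nagaraj and Raj \cite{DNR} for the entropy between discrete trajectories, in a bound which grows with the number of steps. For stochastic gradient Langevin methods, first-order bias estimates are proved in \cite{LW,PW1,PW2}.

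Two questions remain.
\begin{enumerate}
\item What is the true order of $\W_1(\mu,\tilde\mu)$ as a function of $N$, $p$ and $\tau$?
\item What survives when the interaction is not weak?
\end{enumerate}
Our main result answers the first. Under the hypotheses of \eqref{old},
\begin{equation}\label{new}
\W_1(\mu,\tilde\mu)\le C\min\{\tau,1\}\,\Lambda,\qquad \Lambda:=\frac1{p-1}-\frac1{N-1},
\end{equation}
and for one fixed pair $(b,K)$ the reverse inequality holds, with another constant, for all $N,p,\tau$ (Theorems \ref{thm:main} and \ref{thm:lower}). For the second question we show that the relative Fisher information per particle, averaged over a step, is $O(\tau^2\Lambda^2)$ at any interaction strength. Entropy and $\W_2$ bounds of the same order hold in finite time, and at equilibrium if $\mu$ satisfies a logarithmic Sobolev inequality (Theorem \ref{thm:entropy}). Without a stability hypothesis, however, $\sup_N\W_1(\mu,\tilde\mu)$ need not tend to zero at all (Theorem \ref{thm:fail}). This last result is related to the work of Guillin, Le Bris and Monmarch\'e \cite{GLM}, who showed that random batches can shift a critical temperature.

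The proof of \eqref{new} has two steps.
\begin{enumerate}
\item \textbf{Effective drift.} The RB--IPS has the same time marginals as the IPS with an extra drift $v_t$, the conditional mean of the batch error given the current configuration. We prove that $v_t$ has size $\min\{\tau,1\}\Lambda$.
\item \textbf{Stability.} The contractivity of the IPS converts a bound on the extra drift into a bound on the law.
\end{enumerate}
Conditional drifts, and integration by parts to estimate them, are used in \cite{MFWB,LW,HJL}. The idea of comparing two divisions which differ by one exchange of particles appears in \cite{LWJ}. We use two exchanges at once. This expresses $v_t$ through a second difference of likelihood ratios, which yields the factor $1/p$.

Section \ref{sec:drift} estimates the effective drift. Section \ref{sec:error} derives the error bounds and shows that they cannot be improved. The longer auxiliary proofs are in the Appendix.

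\section{Effective Drift of RB--IPS}\label{sec:drift}

In this section we rewrite the RB--IPS as a perturbation of the IPS and estimate the perturbation, first for $\tau\le1$ and then for $\tau>1$.

\subsection{Perturbed dynamics}

The first two assumptions are in force throughout the paper.

\begin{assumption}[drift]\label{as:b}
The drift $b$ is $C^1$, and $|b(x)|+|\nabla b(x)|\le C(1+|x|)^q$ for some $q\ge2$. There is a continuous function $\kappa$ on $(0,\infty)$, bounded below and with $\liminf_{r\to\infty}\kappa(r)>0$, such that
$(x-y)\cdot(b(x)-b(y))\le-\frac{\sigma^2}2\kappa(|x-y|)|x-y|^2$ for $x\neq y$.
\end{assumption}

\begin{assumption}[interaction]\label{as:K}
The kernel $K$ is $C^2$, and $|K|,|\nabla K|,|\nabla^2K|\le L_K$.
\end{assumption}

The third is imposed only where stated. Together, the three are the hypotheses of \eqref{old}.

\begin{assumption}[weak interaction]\label{as:weak}
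$L_K<c_0\varphi_0\sigma^2/16$, where $c_0,\varphi_0>0$ are the constants determined by $\kappa$ in \cite[Lemma 2.1]{JLYZ}.
\end{assumption}

Write $\nu P_t$ and $\nu\tilde P_t$ for the laws of $X_t$ and $\tX_t$ with initial law $\nu$. We use Assumption \ref{as:weak} only through the following consequence of reflection coupling (\cite{Eberle}, \cite[Theorem 2.2]{JLYZ}): for every number of particles, with the same $C,c>0$,
\begin{equation}\label{contr}
\W_1(\nu P_t,\nu'P_t)\le Ce^{-ct}\W_1(\nu,\nu').
\end{equation}
The initial law of the RB--IPS is assumed to satisfy
\begin{equation}\label{mom}
\max_i\int|x^i|^{2q}\nu(\d x)\le M.
\end{equation}
Constants $C,c>0$ may depend on $d,\sigma,M$ and the data in the assumptions, but never on $N,p,\tau$ or $t$. If $p=N$ the two systems coincide. We therefore assume $p\le N/2$, so that $\frac1{2p}\le\Lambda\le\frac2p$.

Let $B$ be the drift of \eqref{IPS}, let $B_\D$ be the drift of \eqref{RB} with division $\D$, and put $\xi_\D=B_\D-B$. Let $\mathcal L$ and $\mathcal L_\D=\mathcal L+\xi_\D\cdot\nabla$ be the generators. For $\alpha\ge2$, both map $|x^i|^\alpha$ to a function bounded above by $C_\alpha-c_\alpha|x^i|^\alpha$. Hence the moments of each particle stay bounded in time, even conditionally on all the divisions. The transition kernels are Feller and, by Girsanov's theorem, equivalent to Lebesgue measure. So $\mu$ and $\tilde\mu$ exist and are unique for any $L_K$. They are exchangeable, and their one-particle moments of every order are bounded uniformly in $N,p,\tau$.

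For $t\in[t_n,t_{n+1})$ define the \emph{effective drift}
\begin{equation}
v_t(x)=\E\big[\xi_{\D_n}(\tX_t)\,\big|\,\tX_t=x\big].
\end{equation}
It is bounded. The mimicking theorem \cite[Corollary 3.7]{BS} states that an It\^o process with integrable drift and covariance has the same time marginals as a weak solution of the SDE whose coefficients are their conditional expectations given the current state. Thus there is a weak solution of
\begin{equation}\label{mimic}
\d Y_t=\big(B(Y_t)+v_t(Y_t)\big)\d t+\sigma\d W_t\qquad\text{with }\Law(Y_t)=\nu\tilde P_t\text{ for all }t.
\end{equation}

For a random vector $Z\in\R^{Nd}$ put $\|Z\|_r=(\E|Z|_r^r)^{1/r}$, and abbreviate $\|v_t\|_r=\|v_t(\tX_t)\|_r$. The symbols $|\cdot|$ and $\|\cdot\|_{L^r}$ carry no normalization. The drift $b$ is one-sided Lipschitz, and the interaction part of $B$ is $2L_K$-Lipschitz for $|\cdot|_r$. So if $Y$ and $Z$ have the same noise and the drifts $B(Y_t)+u_t$ and $B(Z_t)$, Gronwall's inequality gives
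\begin{equation}\label{gron}
|Y_t-Z_t|_r\le e^{Ct}\Big(|Y_0-Z_0|_r+\int_0^t|u_s|_r\d s\Big).
\end{equation}
Let $H$ denote relative entropy. Let $H_k(\nu|\nu')$ be the relative entropy between the marginals on a set of $k$ particles, averaged over all such sets. In particular $H_N=H$.

\begin{lemma}[stability]\label{lem:stab}
Let $\d Y_t=(B(Y_t)+u_t)\d t+\sigma\d W_t$ with $u$ bounded and adapted. For $0<h\le1$, $1\le k\le N$ and any law $\nu'$,
\[
H_k\big(\Law(Y_h)\,\big|\,\nu'P_h\big)\le Ck\Big(\frac{\W_2(\Law(Y_0),\nu')^2}h+\int_0^h\|u_s\|_2^2\,\d s\Big).
\]
This estimate and \eqref{gron} also hold for the dynamics with drift $B_\D$, for any fixed $\D$.
\end{lemma}

The proof is in the Appendix.

\subsection{Short time steps}

\begin{theorem}[effective drift]\label{thm:short}
Under Assumptions \ref{as:b} and \ref{as:K}, if $\tau\le1$ and $\nu$ satisfies \eqref{mom}, then
\[
\|v_t\|_2\le C\tau\Lambda\,(1+t^{-1/2}),\qquad t>0.
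\]
\end{theorem}

Fix $t\in(t_n,t_{n+1})$, and write $h=t-t_n$ and $\D=\D_n$. (At $t=t_n$ we have $v_t=0$.) Given $\D$, draw a quadruple $J=(i,j,i',j')$ of distinct labels such that $i,j$ lie in one batch and $i',j'$ lie in another. The draw is uniform and independent of everything else. Each of the four labels, taken alone, is uniform on $\{1,\dots,N\}$ and independent of $(\D,\tX,W)$.

Let $\D^1$ be obtained from $\D$ by exchanging $i$ and $i'$, let $\D^2$ be obtained by exchanging $j$ and $j'$, and let $\D^3$ be obtained by doing both. Set $J^1=J^2=(i,j',i',j)$ and $J^3=J$. For $a=1,2,3$, the map $(\D,J)\mapsto(\D^a,J^a)$ is an involution of the set of admissible pairs. It therefore preserves their uniform law. Define
\[
\beta_a=B_{\D^a}-B_\D,\qquad
R^a_t=\exp\Big(\frac1\sigma\int_{t_n}^t\beta_a(\tX_s)\cdot\d W_s-\frac1{2\sigma^2}\int_{t_n}^t|\beta_a(\tX_s)|^2\d s\Big).
\]
The component $\beta_a^l$ vanishes outside the two batches. It is at most $4L_K/(p-1)$ if $l\notin J$, and at most $2L_K$ in any case. Thus
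\begin{equation}\label{beta}
|\beta_a|\le Cp^{-1/2}+\sum_{l\in J}|\beta_a^l|\le C.
\end{equation}
By Girsanov's theorem, weighting by $R_t^a$ turns the dynamics with division $\D$ into the dynamics with division $\D^a$. Since $\tX_{t_n}$ is independent of $(\D,J)$, we obtain for bounded $\Psi$
\begin{equation}\label{exch}
\E\big[\Psi(\D^a,J^a,\tX_t)R_t^a\big]=\E\,\Psi(\D,J,\tX_t).
\end{equation}

\begin{lemma}[exchange]\label{lem:R}
If $h\le1$, then $\|\beta_a(\tX_t)\|_{L^4}\le Cp^{-1/2}$ and $\|R_t^a-1\|_{L^4}\le C\sqrt{h/p}$.
\end{lemma}

\begin{proof}
Let $X$ solve \eqref{IPS} from $\tX_{t_n}$ at time $t_n$, with the same noise. It is independent of $\D$. Hoeffding's inequality for sampling without replacement gives $\|\xi_\D(X_s)\|_8\le Cp^{-1/2}$. The drift of $X$ is $B_\D(X)-\xi_\D(X)$, so \eqref{gron} for $B_\D$ gives $\|\tX_t-X_t\|_8\le Cp^{-1/2}$. As $\xi_\D$ is $4L_K$-Lipschitz for $|\cdot|_8$, it follows that $\|\xi_\D(\tX_t)\|_8\le Cp^{-1/2}$. By \eqref{exch},
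\[
\E\Big[\sum_{l\in J}|\xi^l_{\D^a}(\tX_t)|^8R_t^a\Big]=\E\sum_{l\in J}|\xi^l_\D(\tX_t)|^8\le Cp^{-4}.
\]
Since $\beta_a$ is bounded, $\E(R_t^a)^{-1}\le C$. The Cauchy--Schwarz inequality then gives $\E\sum_{l\in J}|\xi^l_{\D^a}(\tX_t)|^4\le Cp^{-2}$. The first claim follows from \eqref{beta} and $\beta_a=\xi_{\D^a}-\xi_\D$.

For $y(t)=\E(R^a_t-1)^4$, It\^o's formula and the boundedness of $\beta_a$ give
\[
y'=6\sigma^{-2}\E\big[(R^a_t-1)^2(R^a_t)^2|\beta_a(\tX_t)|^2\big]\le Cy+C\sqrt y\,\|\beta_a(\tX_t)\|_{L^4}^2.
\]
Hence
\begin{equation}\label{Rbound}
\|R_t^a-1\|_{L^4}^2\le C\int_{t_n}^t\|\beta_a(\tX_s)\|_{L^4}^2\d s,
\end{equation}
which proves the second claim.
\end{proof}

A Brownian increment has size $\sqrt h$, but the final configuration reveals only a part of size $h$. This is the content of the next lemma, which is proved in the Appendix.

\begin{lemma}[increment]\label{lem:ibp}
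If $\tau\le1$, then for every label $l$,
\[
\big\|\E[W_t^l-W_{t_n}^l\,|\,\tX_t,\D]\big\|_{L^2}\le Ch(1+t^{-1/2}).
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:short}]
Put $G=K(\tX_t^i-\tX_t^j)-K(\tX_t^i-\tX_t^{j'})$. Given $(\D,i)$, the label $j$ is uniform among the batchmates of $i$, and $j'$ is uniform outside the batch of $i$. Therefore
\[
\E[G\,|\,\tX_t,\D,i]=\frac{N-1}{N-p}\,\xi_\D^i(\tX_t).
\]
All three involutions fix $i$. The first two change the sign of $G$ and the third preserves it. By \eqref{exch},
\begin{equation}\label{four}
v_t^i(\tX_t)=\frac{N-p}{4(N-1)}\,\E[G\,S_t\,|\,\tX_t,i],\qquad S_t:=1-R_t^1-R_t^2+R_t^3.
\end{equation}
Since $G$ is a bounded function of $(\tX_t,J)$, it suffices to bound $\E[S_t|\tX_t,\D,J]$ in $L^2$.

Let $\gamma=\beta_3-\beta_1-\beta_2$. For $l\notin J$, the effects of the two exchanges on the force on particle $l$ add up exactly, so $\gamma^l=0$. For $l\in J$, the contributions of all particles outside $J$ cancel. For example,
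\[
\gamma^i(x)=\frac2{p-1}\big(K(x^i-x^j)-K(x^i-x^{j'})\big).
\]
Thus $\gamma$ has at most four nonzero components, and
\begin{equation}\label{gamma}
|\gamma|\le\frac Cp,\qquad|\gamma(x)-\gamma(y)|\le\frac Cp\sum_{l\in J}\min\{1,|x^l-y^l|\}.
\end{equation}
We have $S_{t_n}=0$ and
\[
\sigma\,\d S_s=\big[\gamma+(R_s^3-1)\beta_3-(R_s^1-1)\beta_1-(R_s^2-1)\beta_2\big](\tX_s)\cdot\d W_s.
\]
By Lemma \ref{lem:R} and the It\^o isometry, the last three terms contribute at most $Ch/p$ in $L^2$.

For $s\in[t_n,t]$, the drift part of $\tX_s^l-\tX^l_{t_n}$ has $L^2$ norm at most $Ch$ by \eqref{mom}. Hence $\|\min\{1,|\tX_s^l-\tX_{t_n}^l|\}\|_{L^4}\le C\sqrt h$. Using \eqref{gamma}, we may replace $\gamma(\tX_s)$ by $\gamma(\tX_{t_n})$ in the stochastic integral, and then $\gamma(\tX_{t_n})$ by $\gamma(\tX_t)$, each at a cost $Ch/p$. This gives
\[
\big\|\sigma S_t-\gamma(\tX_t)\cdot(W_t-W_{t_n})\big\|_{L^2}\le Ch/p.
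\]
Now condition on $(\tX_t,\D,J)$. Given $\D$, the quadruple $J$ is independent of $(\tX,W)$. So Lemma \ref{lem:ibp} and \eqref{gamma} yield
\[
\big\|\E[S_t|\tX_t,\D,J]\big\|_{L^2}\le C\frac hp(1+t^{-1/2}),
\]
and the theorem follows from \eqref{four}.
\end{proof}

\subsection{Long time steps}

When a division is kept for a long time, the likelihood ratios of the paths are no longer close to $1$. The laws at a fixed time nevertheless remain close.

\begin{theorem}[effective drift]\label{thm:long}
Under Assumptions \ref{as:b}--\ref{as:weak}, if $\tau>1$ and $\nu=\tilde\mu$, then $\|v_t\|_1\le C\Lambda$ for all $t\ge0$.
\end{theorem}

By periodicity we take $0\le t<\tau$. In the next two lemmas, which are proved in the Appendix, $(\D,J)$ is fixed. Let $\rho_t^\D$ be the law at time $t$ of the dynamics with division $\D$ started from $\tilde\mu$, and let $Q^\D$ be its transition kernel over unit time. Let $\sw$ be the map which exchanges $x^i$ and $x^{i'}$.

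\begin{lemma}[batch averages]\label{lem:lln}
Under the hypotheses of Theorem \ref{thm:long}, $\int|\beta_1|^4\d\rho_t^\D\le Cp^{-2}$ for all $t\ge0$.
\end{lemma}

\begin{lemma}[contractivity]\label{lem:hel}
There are $\varepsilon>0$ and $\theta<1$, independent of $N,p,\D,J$, such that the weighted Hellinger distance
\[
\hel(\alpha,\alpha')^2=\int w\,\big(\sqrt{\d\alpha}-\sqrt{\d\alpha'}\big)^2,\qquad w(x)=1+\varepsilon(|x^i|^2+|x^{i'}|^2),
\]
satisfies $\hel(\alpha Q^{\D^1},\alpha'Q^{\D^1})^2\le\theta\,\hel(\alpha,\alpha')^2$ whenever $\alpha'=\sw_\#\alpha$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:long}]
Since $\tilde\mu$ is exchangeable, $\rho_t^{\D^1}=\sw_\#\rho_t^\D$. Put $e_t=\hel(\rho_t^\D,\rho_t^{\D^1})$. Run the dynamics with the fixed division $\D$, and let $R$ be the likelihood ratio for $\beta_1$ over $[t,t+1]$. By \eqref{Rbound}, applied on this interval, and Lemma \ref{lem:lln}, we have $\|R-1\|_{L^4}\le Cp^{-1/2}$. Projecting from paths to endpoints gives
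\[
\hel(\rho_t^\D Q^\D,\rho_t^\D Q^{\D^1})^2\le\E\big[w(\tX_{t+1})(\sqrt R-1)^2\big]\le C/p.
\]
The same argument on $[0,t]$ gives $e_t\le Cp^{-1/2}$ for $t\le1$. By Lemma \ref{lem:hel} and the triangle inequality, $e_{t+1}\le\sqrt\theta\,e_t+Cp^{-1/2}$. Hence $e_t\le Cp^{-1/2}$ for all $t$.

Let $(\D,J)$ be random again. Averaging over $i'$ gives $\E[\beta_1^i(x)|\D,i]=-\frac{N-1}{N-p}\xi_\D^i(x)$, and the first involution changes the sign of $\beta_1$. So for any vector-valued $\phi$ with $|\phi|\le1$,
\[
\E\big[\phi(i,\tX_t)\cdot v_t^i(\tX_t)\big]=\frac{N-p}{2(N-1)}\,\E\int\phi(i,\cdot)\cdot\beta_1^i\;\d(\rho_t^{\D^1}-\rho_t^\D).
\]
The involution also shows that $\E\int|\beta_1|^2\d\rho_t^{\D^1}=\E\int|\beta_1|^2\d\rho_t^\D$. By the Cauchy--Schwarz inequality, the right side of the display is at most $(\E\int|\beta_1|^2\d\rho_t^\D)^{1/2}(\E e_t^2)^{1/2}\le C/p$. Take the supremum over $\phi$.
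\end{proof}

\section{Sharp Error of Invariant Distributions}\label{sec:error}

We now convert the estimates on $v_t$ into error bounds, and then examine the sharpness of the rate and of the hypotheses.

\subsection{Upper and lower bounds for $\W_1(\mu,\tilde\mu)$}

\begin{theorem}[error]\label{thm:main}
Under Assumptions \ref{as:b}--\ref{as:weak}, for all $N$, all $p\ge2$ dividing $N$ and all $\tau>0$,
\[
\W_1(\mu,\tilde\mu)\le C\min\{\tau,1\}\Big(\frac1{p-1}-\frac1{N-1}\Big).
\]
If $\tau\le1$ and $\nu$ satisfies \eqref{mom}, then also $\sup_{t\ge0}\W_1(\nu P_t,\nu\tilde P_t)\le C\tau\Lambda$. The constants do not depend on $N$, $p$ or $\tau$.
\end{theorem}

\begin{proof}
Write $\tilde\nu_s=\nu\tilde P_s$, and choose $0=s_0<\dots<s_m=t$ with gaps at most $1$. By \eqref{mimic} and \eqref{gron},
\[
\W_1(\tilde\nu_{s_{k+1}},\tilde\nu_{s_k}P_{s_{k+1}-s_k})\le C\int_{s_k}^{s_{k+1}}\|v_s\|_1\d s.
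\]
Apply $P_{t-s_{k+1}}$ to both measures, use \eqref{contr}, and sum over $k$:
\[
\W_1(\nu\tilde P_t,\nu P_t)\le C\int_0^te^{-c(t-s)}\|v_s\|_1\d s.
\]
For $\tau\le1$ the right side is at most $C\tau\Lambda$ by Theorem \ref{thm:short}. For $\tau>1$ and $\nu=\tilde\mu$ it is at most $C\Lambda$ by Theorem \ref{thm:long}. Finally, take $\nu=\tilde\mu$ and $t=t_n\to\infty$. Then $\tilde\mu\tilde P_{t_n}=\tilde\mu$ and $\tilde\mu P_{t_n}\to\mu$ in $\W_1$.
\end{proof}

\begin{theorem}[lower bound]\label{thm:lower}
Let $d=2$, $\sigma=\sqrt2$, $b(x)=-x$ and $K(y,z)=(0,\varepsilon\sin y)$ with $0<\varepsilon\le1$. Then for all $N,p,\tau$,
\[
\W_1(\mu,\tilde\mu)\ge\frac{\varepsilon^2}{200}(1-e^{-2\tau})\Big(\frac1{p-1}-\frac1{N-1}\Big).
\]
For small $\varepsilon$ this system satisfies Assumptions \ref{as:b}--\ref{as:weak}.
\end{theorem}

\begin{proof}
The last assertion is clear, as $L_K=\varepsilon$. Run both systems from time $-\infty$ with the same noise. The first coordinates $y^1,\dots,y^N$ are independent stationary Ornstein--Uhlenbeck processes, common to both systems. At time $0$, the second coordinate of particle $1$ is $G+F$ for the IPS and $G+F+\eta$ for the RB--IPS. Here $G$ is standard normal and independent of $(F,\eta)$,
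\[
F=\frac\varepsilon{N-1}\sum_{j\ne1}\int_{-\infty}^0e^s\sin(y_s^1-y_s^j)\d s,
\]
and $F+\eta$ is the same expression with batch averages. Thus $|F|\le1$, $|F+\eta|\le1$ and $\E[\eta|y]=0$. Testing with $\frac1N\sum_i\cos z^i$ and using Taylor's formula on $[-1,1]$, we get
\[
\W_1(\mu,\tilde\mu)\ge e^{-1/2}\,\E[\cos F-\cos(F+\eta)]\ge\tfrac12e^{-1/2}\cos(1)\,\E\eta^2.
\]
Given $y$, the contributions of different steps to $\eta$ are independent and centered. The last step contributes $\sum_{j\ne1}A_ja_j$, where
\[
A_j=\frac{\mathbf 1\{j\text{ is in the batch of }1\}}{p-1}-\frac1{N-1},\qquad a_j=\varepsilon\int_{-\tau}^0e^s\sin(y_s^1-y_s^j)\d s.
\]
We have $\sum_jA_j=0$ and $\sum_jA_j^2=\Lambda$, and the $a_j$ are i.i.d.\ given the path $y^1$. By stationarity,
\[
\E\eta^2=\frac{\Lambda\,\E\,\mathrm{Var}(a_2|y^1)}{1-e^{-2\tau}}.
\]
The position $y^2_0$ of the second particle is standard normal and independent of $y^1$. Gaussian integration by parts gives $\E[a_2y_0^2]=-\varepsilon(1-e^{-2\tau})/(2e)$. Hence $\E\,\mathrm{Var}(a_2|y^1)\ge\varepsilon^2(1-e^{-2\tau})^2/(4e^2)$. It remains to note that $e^{-5/2}\cos(1)/8>1/200$.
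\end{proof}

\begin{remark}
Both theorems concern the error due to the batches alone. A numerical integrator for \eqref{RB} adds its own discretization error, which need not decrease with $p$.
\end{remark}

\subsection{Interactions of arbitrary strength}

Let $I(\nu|\mu)=\int|\nabla\log\frac{\d\nu}{\d\mu}|^2\d\nu$ be the relative Fisher information.

\begin{theorem}[entropy]\label{thm:entropy}
Let Assumptions \ref{as:b} and \ref{as:K} hold with any $L_K$. Let $\tau\le1$ and $1\le k\le N$.
\begin{enumerate}
\item[\textnormal{(i)}] If $\nu$ satisfies \eqref{mom} and $t\le T$, then, with $C_T$ independent of $N,p,\tau,k$,
\[
\W_2(\nu\tilde P_t,\nu P_t)\le C_T\sqrt t\,\tau\Lambda,\qquad H_k(\nu\tilde P_t|\nu P_t)\le C_Tk\tau^2\Lambda^2.
\]
\item[\textnormal{(ii)}] $\displaystyle\frac1\tau\int_0^\tau I(\tilde\mu\tilde P_t|\mu)\,\d t\le CN\tau^2\Lambda^2$.
\item[\textnormal{(iii)}] If $\mu$ satisfies the logarithmic Sobolev inequality $H(\cdot|\mu)\le C_{\rm LS}I(\cdot|\mu)$ with $C_{\rm LS}\ge1$, then
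\[
H(\tilde\mu|\mu)\le CC_{\rm LS}N\tau^2\Lambda^2,\qquad\W_2(\tilde\mu,\mu)\le CC_{\rm LS}\tau\Lambda,\qquad H_k(\tilde\mu|\mu)\le CC_{\rm LS}^2k\tau^2\Lambda^2.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
(i) The first bound follows from \eqref{mimic}, \eqref{gron} and Theorem \ref{thm:short}. For the second, apply Lemma \ref{lem:stab} to \eqref{mimic} on $[t-h,t]$, with $h=\min\{t/2,1\}$ and $\nu'=\nu P_{t-h}$.

(ii) Take $\nu=\tilde\mu$ and write $\tilde\mu_t=\tilde\mu\tilde P_t$. Both $\tilde\mu_t$ and $v_t$ have period $\tau$, so Theorem \ref{thm:short} gives $\|v_t\|_2\le C\tau\Lambda$ for all $t$. Lemma \ref{lem:stab}, on a unit interval ending at a grid time and with $\nu'=\mu$, gives
\begin{equation}\label{HkW}
H_k(\tilde\mu|\mu)\le Ck\big(\W_2(\tilde\mu,\mu)^2+\tau^2\Lambda^2\big).
\end{equation}
In particular $H(\tilde\mu|\mu)<\infty$. The flows $\tilde\mu_t$ and $\mu$ solve the Fokker--Planck equations with drifts $B+v_t$ and $B$. These drifts are locally bounded and have moments of every order under both flows. The entropy inequality for two such solutions (see \cite[Section 3]{LLF}) states that
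\begin{equation}\label{entineq}
H(\tilde\mu_t|\mu)+\frac{\sigma^2}4\int_s^tI(\tilde\mu_u|\mu)\d u\le H(\tilde\mu_s|\mu)+\frac N{\sigma^2}\int_s^t\|v_u\|_2^2\d u.
\end{equation}
For $s=0$ and $t=\tau$ the two entropies cancel, which proves (ii).

(iii) By (ii), some $s\in[0,\tau]$ satisfies $H(\tilde\mu_s|\mu)\le CC_{\rm LS}N\tau^2\Lambda^2$. Then \eqref{entineq} with $t=\tau$ gives the first bound. The Otto--Villani inequality $N\W_2^2\le4C_{\rm LS}H$ \cite{OV} gives the second, and \eqref{HkW} gives the third.
\end{proof}

\begin{remark}
For conditions under which $C_{\rm LS}$ is independent of $N$, and their relation to phase transitions, see \cite{GLWZ,DGPS,Mon}. Averaged Fisher information was proposed in \cite{BCESZ} as a sampling guarantee which needs no functional inequality.
\end{remark}

\subsection{Failure beyond a phase transition}

Theorem \ref{thm:entropy}(ii) needs no stability hypothesis, and one might hope for the same in Theorem \ref{thm:main}. This is false, whatever rate one asks for.

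\begin{theorem}[failure]\label{thm:fail}
Let $d=1$ and $\sigma=\sqrt2$. There are a smooth uniformly convex potential $U$ with bounded $U''$ and a number $\lambda>0$ with the following property. The forces $b=-U'$ and $K(y)=-\lambda\sin y$ satisfy Assumptions \ref{as:b} and \ref{as:K}, and for every fixed $p\ge2$,
\[
\liminf_{\tau\to0,\ N\tau\to\infty}\W_1(\mu,\tilde\mu)>0.
\]
\end{theorem}

The proof is in the Appendix, and the mechanism is as follows. We choose $e^{-U}$ to be uniform modulo $2\pi$. Modulo $2\pi$, the measure $\mu$ is then the mean-field plane rotator model, whose phase is uniformly distributed when $\lambda>2$. This rotation symmetry is not shared by the dynamics on $\R$. The batches exert a force of order $\tau$ on the phase, while the phase diffuses only at rate $1/N$.

\appendix
\section{Remaining proofs}

\begin{proof}[\textbf{Proof of Lemma \ref{lem:stab}}]
We use coupling by change of measure \cite{ATW}, applied to a set $S$ of $k$ particles. Write $B^i(x)=b(x^i)+F^i(x)$, and let $\ell\ge0$ be a one-sided Lipschitz constant of $b$. Let $Z_0\sim\nu'$ be optimally coupled to $Y_0$ for $\W_2$, and put $\eta_i=(\ell+1/h)|Y_0^i-Z_0^i|$. For $i\notin S$ let $\d Z^i=B^i(Z)\d t+\sigma\d W^i$. For $i\in S$ let
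\[
\d Z^i=\Big(b(Z^i)+F^i(Y)+u^i+\eta_i\frac{Y^i-Z^i}{|Y^i-Z^i|}\Big)\d t+\sigma\d W^i
\]
until $Z^i$ meets $Y^i$, and let $Z^i=Y^i$ afterwards.

For $i\in S$, the distance $|Y^i-Z^i|$ decreases at speed at least $|Y_0^i-Z_0^i|/h$, so $Z_h^i=Y_h^i$. Since these distances decrease, \eqref{gron} remains valid. The process $Z$ solves \eqref{IPS} with an extra drift which is supported on $S$ and is bounded given the initial data. Its $i$-th component is at most $|u^i|+C\eta_i+C|Y-Z|_2$. By Girsanov's theorem, the relative entropy between the marginals on $S$ at time $h$ is at most
\[
C\sum_{i\in S}\E\Big[\frac{|Y_0^i-Z_0^i|^2}h+\int_0^h\big(|u_s^i|^2+|Y_s-Z_s|_2^2\big)\d s\Big].
\]
Insert \eqref{gron} and average over $S$. For $B_\D$, the term $|Y-Z|_2$ in the bound on the extra drift is replaced by the normalized norm over the batch of $i$. We then apply \eqref{gron} to each batch, and the average over $S$ gives the same result.
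\end{proof}

\begin{proof}[\textbf{Proof of Lemma \ref{lem:ibp}}]
If $n=0$, then $h=t$ and the trivial bound $\sqrt{dh}$ suffices. Let $n\ge1$ and $a=\min\{t_n,1\}$, so that $a\ge\min\{t/2,1\}$. We use Bismut's method of integration by parts. Condition on all the divisions, and let $B_s$ be the drift in force at time $s$. Let $\chi$ vanish outside $[t_n-a,t]$, equal $1$ at $t_n$, and be continuous and linear on the two pieces. Let $e\in\R^{Nd}$ be a unit vector in the coordinates of particle $l$.

The process $\tX+\varepsilon\chi e$ solves \eqref{RB} driven by $W+\sigma^{-1}\int u^\varepsilon_s\d s$, where
\[
u_s^\varepsilon=\varepsilon\chi'(s)e+B_s(\tX_s)-B_s(\tX_s+\varepsilon\chi(s)e).
\]
Let $\mathcal E^\varepsilon$ be the stochastic exponential of $-\sigma^{-1}\int u^\varepsilon\cdot\d W$ at time $t$. Girsanov's theorem applies because \eqref{RB} does not explode. Since $\chi(t)=0$, it gives $\E[\phi\,\mathcal E^\varepsilon]=\E\phi$ for bounded $\phi=\phi(\tX_t,\D)\ge0$. As $\log x\le x-1$, we get $\E[\phi\log\mathcal E^\varepsilon]\le0$ for both signs of $\varepsilon$.

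Divide by $\varepsilon$ and let $\varepsilon\to0$. The limit is justified by $|\nabla B_s(x)e|\le C(1+|x^l|)^q$ and \eqref{mom}. We find that $\int(\chi'e-\chi\nabla B_s(\tX_s)e)\cdot\d W_s$ has conditional mean zero given $(\tX_t,\D)$. In other words, $h^{-1}e\cdot(W_t-W_{t_n})$ has the same conditional mean as
\[
a^{-1}e\cdot(W_{t_n}-W_{t_n-a})-\int_{t_n-a}^t\chi(s)\,\nabla B_s(\tX_s)e\cdot\d W_s.
\]
This variable has $L^2$ norm at most $a^{-1/2}+C$.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma \ref{lem:lln}}]
Let $\C\ni i$ and $\C'\ni i'$ be the two batches. Each evolves as a $p$-particle IPS. Let $g:\R^d\to\R$ be bounded and $1$-Lipschitz. Let $\Psi_s$ be the image of $\Psi_0(x)=\frac1p\sum_{l=1}^pg(x^l)$ under the $p$-particle semigroup. By \eqref{contr}, $|\nabla_l\Psi_s|\le Ce^{-cs}/p$. The martingale $\Psi_{t-s}(\tX_s^\C)$ therefore has quadratic variation at most $C/p$. Hence, for $r\ge2$,
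\[
\|\Psi_0(\tX_t^\C)-\Psi_t(\tX_0^\C)\|_{L^r}\le C_rp^{-1/2},
\]
and the same holds for $\C'$.

Pair the elements of $\C$ with those of $\C'$, and exchange the initial positions within each pair independently with probability $\frac12$. This preserves $\tilde\mu$. As a function of these coins, $\Psi_t(\tX_0^\C)-\Psi_t(\tX_0^{\C'})$ has mean zero. The coin of the pair $(l,l')$ changes it by at most $C|\tX_0^l-\tX_0^{l'}|/p$. The bounded differences inequality and the moment bounds for $\tilde\mu$ show that its $L^r$ norm is at most $C_rp^{-1/2}$. Altogether,
\[
\|\Psi_0(\tX_t^\C)-\Psi_0(\tX_t^{\C'})\|_{L^r}\le C_rp^{-1/2}.
\]

Put $\Delta(y)=\frac1p\sum_{l\in\C'}K(y-\tX_t^l)-\frac1p\sum_{l\in\C}K(y-\tX_t^l)$. The last bound applies to the components of $\Delta(y)$ and $\nabla\Delta(y)$, uniformly in $y$. Morrey's inequality with $r>\max\{d,8\}$ gives $\|\sup_A|\Delta|\|_{L^8}\le Cp^{-1/2}$ for every unit cube $A\subset\R^d$. Summing over a tiling by such cubes,
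\[
\E|\Delta(\tX_t^i)|^4\le Cp^{-2}\sum_A\mathbb P(\tX_t^i\in A)^{1/2}\le Cp^{-2},
\]
because all moments of $\tX_t^i$ are bounded. The same holds for $i'$. Finally, $\beta_1^i(\tX_t)=\Delta(\tX_t^i)+O(1/p)$ and $\beta_1^{i'}(\tX_t)=-\Delta(\tX_t^{i'})+O(1/p)$. The remaining $2p-2$ components in the two batches are $O(1/p)$.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma \ref{lem:hel}}]
The choice of weight follows Hairer and Mattingly \cite{HM}. Write $Q_x=Q^{\D^1}(x,\cdot)$ and $V(x)=|x^i|^2+|x^{i'}|^2$. The moment estimate gives $Q_xV\le\vartheta V(x)+A$ with $\vartheta<1$ and $A>0$. Put $V_0=2A/(1-\vartheta)$.

Lemma \ref{lem:stab} with $k=N$ gives $H(Q_x|Q_{\sw x})\le C|x-\sw x|^2\le CV(x)$. By the Bretagnolle--Huber inequality, $Q_x\wedge Q_{\sw x}$ has mass at least $\frac12e^{-CV(x)}$. Let $\delta=\frac12e^{-CV_0}$ and $\varepsilon=\delta/(2A)$. Since $V\circ\sw=V$,
\[
\frac12\int w\,\d|Q_x-Q_{\sw x}|\le
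\begin{cases}1-\delta/2+\varepsilon\vartheta V(x),&V(x)\le V_0,\\ 1+\varepsilon\frac{1+\vartheta}2V(x),&V(x)>V_0.\end{cases}
\]
In both cases this is at most $\theta w(x)$, for a constant $\theta<1$.

Let $\bar\alpha=\frac12(\alpha+\alpha')$ and $a=\frac12\d\alpha/\d\bar\alpha$, so that $a\circ\sw=1-a$. The pair $(\alpha Q,\alpha'Q)$ is the $\bar\alpha$-integral of
\[
(1,1)\,(Q_x\wedge Q_{\sw x})+(a,1-a)\,(Q_x-Q_{\sw x})^++(1-a,a)\,(Q_x-Q_{\sw x})^-,
\]
with $a=a(x)$. The function $(u,u')\mapsto(\sqrt u-\sqrt{u'})^2$ is convex and homogeneous of degree one. Hence
\begin{align*}
\hel(\alpha Q,\alpha'Q)^2&\le\int(\sqrt a-\sqrt{1-a})^2\Big(\int w\,\d|Q_x-Q_{\sw x}|\Big)\bar\alpha(\d x)\\
&\le2\theta\int(\sqrt a-\sqrt{1-a})^2w\,\d\bar\alpha=\theta\,\hel(\alpha,\alpha')^2.\qedhere
\end{align*}
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:fail}}]
In this proof, constants may depend on $U$, $\lambda$ and $p$.

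\medskip\noindent\emph{Step 1: the model.}
Let $\rho_0=e^{-U}$ be the density of $\Theta+\varsigma G$, where $\Theta$ is uniform on $[-\pi,\pi]$ and $G$ is an independent standard normal variable. Then $\rho_0$ is even, and it is uniform modulo $2\pi$. We have $U'(y)=y/\varsigma^2+O(1)$ and $U''(y)=\varsigma^{-2}-\varsigma^{-4}\mathrm{Var}(\Theta\,|\,\Theta+\varsigma G=y)$. This is the variance of a truncated Gaussian, so it is less than $\varsigma^2$ and tends to $0$ as $|y|\to\infty$. Thus $U$ is uniformly convex. Its derivatives of order at least two are bounded, since $\Theta$ is bounded.

Let $f_0=2\pi\rho_0$, and let $\mathcal N$ be the standard normal distribution function. Since $\int\rho_0\cos y\,\d y=0$, the substitutions $y=\pm(\pi-\varsigma u)$ give
\[
\frac1\varsigma\int U\rho_0\cos y\,\d y=-\frac1{2\pi\varsigma}\int f_0\log f_0\,\cos y\,\d y\longrightarrow\frac1\pi\int\mathcal N\log\mathcal N\,\d u<0\qquad(\varsigma\to0).
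\]
The convergence is dominated, because $0\le-f_0\log f_0\le\min\{2\mathcal N(-u),\mathcal N(u)^{1/2}\}$. Fix $\varsigma$ so that
\begin{equation}\label{nonzero}
\int U\rho_0\cos y\,\d y\ne0.
\end{equation}

Put $e(y)=(\cos y,\sin y)$. For $m\in\R^2$, let $\rho_m\propto\rho_0\exp(\lambda m\cdot e)$ be a probability density, and set
\[
L_m=\partial_y^2+(\log\rho_m)'\partial_y,\qquad\mathsf M(m)=\int e\rho_m\,\d y=\frac{I_1(\lambda|m|)}{I_0(\lambda|m|)}\frac m{|m|},
\]
where $I_0,I_1$ are the modified Bessel functions. The ratio $I_1/I_0$ is strictly concave on $[0,\infty)$, less than $1$, and has slope $\frac12$ at $0$ (see \cite{BGP}). So for $\lambda>2$ the fixed points of $\mathsf M$ form a set $\mathcal Z=\{0\}\cup\{|m|=r\}$, where $r\in(0,1)$ and $r\to0$ as $\lambda\downarrow2$. Moreover,
\begin{equation}\label{nondeg}
\mathrm{dist}(m,\mathcal Z)\le C|m-\mathsf M(m)|,\qquad|m|\le1.
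\end{equation}
The measure $\mu$ is proportional to $\exp(\frac\lambda{2(N-1)}|\sum_ie(x^i)|^2)\prod_i\rho_0(x^i)$. Gaussian linearization gives
\begin{equation}\label{HS}
\mu=\int\rho_\zeta^{\otimes N}\,\Pi_N(\d\zeta),\qquad\Pi_N(\d\zeta)\propto\exp\big(-\tfrac12(N-1)\lambda|\zeta|^2\big)I_0(\lambda|\zeta|)^N\d\zeta.
\end{equation}
By Laplace's method, $\Pi_N$ converges to the uniform law $\Pi$ on the circle $|\zeta|=r$.

For a configuration $x$, let $m=\frac1N\sum_ie(x^i)$ and $\langle f\rangle=\frac1N\sum_if(x^i,m)$. Put $\mathsf k(y,z,m)=\lambda(e(z)-m)\cdot e'(y)$. Then
\begin{equation}\label{forces}
B^i=\partial_i\log\mu=(\log\rho_m)'(x^i)+O(\tfrac1N),\qquad\xi_\D^i=\frac1{p-1}\sum_{j\in\C,\,j\ne i}\mathsf k(x^i,x^j,m)+O(\tfrac1N),
\end{equation}
where $\C$ is the batch of $i$. Start the RB--IPS from $\tilde\mu$, with $\tau\le1$. Let $\bar\E$ be the expectation under $\bar\mu=\frac1\tau\int_0^\tau\tilde\mu\tilde P_t\,\d t$, and put $\delta^2=\tau^2+1/N$. By Theorem \ref{thm:entropy}(ii) and convexity, $I(\bar\mu|\mu)\le CN\tau^2$.

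\medskip\noindent\emph{Step 2: fluctuations.}
Let $f(y,m)$ be smooth, with $\int f(y,m)\rho_m(y)\d y=0$ and $|f|+|\partial_yf|+|\nabla_mf|\le C(1+|y|)$ for $|m|\le1$. We claim that
\begin{equation}\label{fluct}
\bar\E\langle f\rangle^2\le C\delta^2.
\end{equation}
Define $Tf=\rho_m^{-1}\int_{-\infty}^yf\rho_m=-\rho_m^{-1}\int_y^\infty f\rho_m$. Since $U'(y)=y/\varsigma^2+O(1)$, both $Tf$ and $\nabla_mTf$ are bounded. By \eqref{forces}, the function $a_i=Tf(x^i,m)$ satisfies $\partial_ia_i+a_i\partial_i\log\mu=f(x^i,m)+O(1/N)$. Multiply by $\langle f\rangle$, integrate by parts against $\bar\mu$, and average over $i$:
\[
\bar\E\langle f\rangle^2=-\frac1N\sum_i\bar\E\Big[a_i\Big(\partial_i\langle f\rangle+\langle f\rangle\,\partial_i\log\frac{\d\bar\mu}{\d\mu}\Big)\Big]+O(\tfrac1N)\le\frac CN+C\tau\big(\bar\E\langle f\rangle^2\big)^{1/2}.
\]
This proves \eqref{fluct}. In particular, $m-\mathsf M(m)$ and $\langle L_me\rangle$ are $O(\delta)$ in $L^2(\bar\mu)$.

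\medskip\noindent\emph{Step 3: an almost conserved observable.}
Let $g(y,m)=m_2(m_1\sin y-m_2\cos y)$. Then $\langle g\rangle=0$ identically. Also $\int g\rho_m=0$, because $\mathsf M(m)$ is parallel to $m$. Put
\[
a=Tg,\qquad\psi_0(y,m)=\int_0^ya(z,m)\d z,\qquad\omega_0(m)=\int\nabla_m\psi_0\,\rho_m\,\d y.
\]
For $|m|\le1$, the function $a$ and its $m$-derivatives are bounded, and all derivatives of $a$ have polynomial growth in $y$.

Both $\psi_0$ and $\rho_m$ are invariant under $(y,m_1,m_2)\mapsto(-y,m_1,-m_2)$. Hence the tangential component of $\omega_0$ has mean zero on the circle $|m|=r$. We can therefore choose a smooth function $A(m)$, vanishing near $0$, with $\nabla A=-\omega_0$ on that circle. Let $\psi=\psi_0+A$ and $\omega=\omega_0+\nabla A$. Since $g$ is quadratic in $m$, we have $\omega(0)=0$, so $\omega$ vanishes on $\mathcal Z$. By \eqref{nondeg} and \eqref{fluct},
\[
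Z:=\langle\nabla_m\psi\rangle=\langle\nabla_m\psi-\omega\rangle+\omega(m)\quad\text{is }O(\delta)\text{ in }L^2(\bar\mu).
\]
The observable is $u=\langle\psi\rangle$. Using $L_m\psi=g$, we compute
\[
\partial_iu=\frac1N\big(a(x^i,m)+Z\cdot e'(x^i)\big),\qquad\mathcal Lu=\langle g\rangle+Z\cdot\langle L_me\rangle+O\Big(\frac{1+|x|_1}N\Big).
\]
Thus $\bar\E\mathcal Lu=O(\delta^2)$. Stationarity gives $\int_0^\tau\E[(\mathcal Lu+\xi_\D\cdot\nabla u)(\tX_t)]\d t=0$. In the part of $\xi_\D\cdot\nabla u$ which contains $Z$, we may replace $\xi_\D$ by $v_t$. The time average of that part is $O(\tau\delta)$ by Theorem \ref{thm:short} and periodicity.

For the other part, fix a division $\D$ in which $1$ and $2$ share a batch, and put
\[
\phi(y,z,m)=\mathsf k(y,z,m)a(y,m),\qquad\Phi(x)=\phi(x^1,x^2,m),\qquad\varphi(t)=\int\Phi\,\d\rho_t^\D.
\]
By \eqref{forces} and exchangeability, $\E[\frac1N\sum_i\xi^i_{\D_0}(\tX_t)a(\tX_t^i,m)]=\varphi(t)+O(1/N)$. The left side vanishes at $t=0$. We conclude that
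\begin{equation}\label{balance}
\varphi(0)=O(1/N),\qquad\frac1\tau\int_0^\tau\varphi(t)\d t=O(\tau^2+1/N).
\end{equation}

\medskip\noindent\emph{Step 4: the force on the phase.}
Suppose that $\W_1(\mu,\tilde\mu)\to0$ along a sequence with $\tau\to0$ and $N\tau\to\infty$. Couple $\tX_0$ with $X\sim\mu$ optimally and exchangeably. By the moment bounds, $\tX_t^l-X^l\to0$ in $L^2$, uniformly in $l$ and $t\le\tau$. We have $\varphi'(t)=\int\mathcal L_\D\Phi\,\d\rho_t^\D$. Up to a term of mean absolute value $O(1/N)$,
\[
\mathcal L_\D\Phi=(\partial_y^2+\partial_z^2+B_\D^1\partial_y+B_\D^2\partial_z)\phi+\nabla_m\phi\cdot\frac1N\sum_l\big(e''(x^l)+B_\D^le'(x^l)\big).
\]
Each factor is a function of at most $p$ positions and of $m$, or an average of such functions, with derivatives of polynomial growth. Therefore, uniformly in $t\le\tau$,
\[
\varphi'(t)=\int\mathcal L_\D\Phi\,\d\mu+o(1)=\int\xi_\D\cdot\nabla\Phi\,\d\mu+o(1).
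\]
We evaluate the last integral by \eqref{HS} and the law of large numbers. For $|m|=r$ we have $\int\mathsf k(y,z,m)\rho_m(z)\d z=0$. So the term containing $\nabla_m\phi$ disappears in the limit, as do the contributions of batchmates other than $1$ and $2$. The limit is $\Gamma/(p-1)$, where
\[
\Gamma=\int\Pi(\d m)\iint\big[\mathsf k(y,z,m)\partial_y\phi+\mathsf k(z,y,m)\partial_z\phi\big]\rho_m(y)\rho_m(z)\,\d y\,\d z.
\]
Now \eqref{balance} gives $\frac\tau2(\frac\Gamma{p-1}+o(1))=O(\tau^2+1/N)$. This forces $\Gamma=0$.

\medskip\noindent\emph{Step 5: the choice of $\lambda$.}
It remains to find $\lambda>2$ with $\Gamma\ne0$. For $m=r(\cos\theta,\sin\theta)$ we have $g=r^2\sin\theta\sin(y-\theta)$, whose average over $\theta$ is $-\frac12r^2\cos y$. As $\lambda\downarrow2$, we have $\rho_m\to\rho_0$ and $\mathsf k\to-2\sin(y-z)$. Let $\bar a=-\frac12\rho_0^{-1}\int_{-\infty}^y\rho_0(z)\cos z\,\d z$.

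We pass to the limit in $\Gamma/r^2$ by dominated convergence. The terms in which a derivative falls on $\mathsf k$ become multiples of $\bar a(y)\sin2(y-z)$. They integrate to zero in $z$, because $\rho_0$ is uniform modulo $2\pi$. For the same reason, $\int4\sin^2(y-z)\rho_0(z)\d z=2$. Hence
\[
\frac\Gamma{r^2}\longrightarrow2\int\bar a'\rho_0\,\d y=2\int\bar a\rho_0U'\,\d y=\int U\rho_0\cos y\,\d y.
\]
This is nonzero by \eqref{nonzero}. Any $\lambda>2$ close enough to $2$ therefore has the required property, for every $p$.
\end{proof}

\end{document}
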